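\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sm}{\mathbf{S}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sgn}{\mathrm{sign}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tO}{\tilde{O}}

\title{Optimal Differentially Private Approximation Schemes\\ for Kemeny Rank Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kemeny rank aggregation asks for a ranking of $m$ candidates that has the fewest pairwise disagreements with $n$ voters. Hillebrand et al.\ (AAAI'26) gave differentially private (DP) polynomial-time approximation schemes (PTASes) with additive errors $\tO(m^{27/7}/\eps n)$ under pure DP and $\tO_\delta(m^{65/22}/\eps n)$ under approximate DP. They asked for the optimal errors, and for lower bounds in the local model. We answer both questions. Our PTASes have additive error $O(m^2e^{-\Omega(\eps n/m)})$ under pure DP and $O(m^2e^{-\Omega(\eps^2n/m)})$ under non-interactive local DP. Under approximate DP, the additive error is \emph{zero} once $\eps n$ exceeds a constant times $\sqrt{m\ln(1/\delta)}+\ln(1/\delta)$. We also prove matching lower bounds. In all three models, and for every nontrivial target error, this determines the required number of voters up to a factor depending only on the approximation ratio.
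\end{abstract}

\section{Introduction}

In \emph{rank aggregation}, $n$ voters each rank the same $m$ candidates, and we must summarize their votes by one ranking. Kemeny's criterion \cite{Kem} charges a ranking for the average number of candidate pairs on which it disagrees with a voter. Minimizing this cost is NP-hard \cite{BTT}, but the problem admits a PTAS \cite{KS}.

Votes are personal data, so it is natural to require that the published ranking be differentially private \cite{DMNS,DKMMN}.

\begin{definition}[$(\eps,\delta)$-DP]
An algorithm $\mathcal M$ is $(\eps,\delta)$-DP if $\Pr[\mathcal M(\Pi)\in E]\le e^\eps\Pr[\mathcal M(\Pi')\in E]+\delta$ for every event $E$ and all datasets $\Pi,\Pi'$ that differ in one voter's ranking.
\end{definition}

The case $\delta=0$ is called $\eps$-DP or \emph{pure-DP}, and the case $\delta>0$ is called \emph{approx-DP}. In \emph{local DP} (LDP), there is no trusted curator and the voters randomize their own rankings \cite{KLNRS}.

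Private Kemeny aggregation was studied by Hay et al.\ \cite{HEM}, Alabi et al.\ \cite{AGKM} and Hillebrand et al.\ \cite{HMSV}. As in these works, an \emph{$(\alpha,\beta)$-approximation algorithm} is one whose expected cost is at most $\alpha\cdot\opt+\beta$ on every input. Table~\ref{tab} lists the known guarantees. For efficient algorithms, they leave a choice between ratio $1+\xi$ with a large additive error and ratio $2$ with a smaller one.

\subsection{Our Contributions}

Assume throughout that $m\ge2$, $\eps\in(0,1]$ and $\xi\in(0,1]$. Under approx-DP, assume $\delta\le1/2$ and write $\ell=\ln(1/\delta)$. Every ranking has cost below $m^2$, so we consider targets $0\le\beta\le m^2/100$. Define
\[
\Lambda=m\ln\frac{m^2}{\max\{\beta,1\}}+\ln\frac{m^2}{\beta},
\qquad
n^*=\begin{cases}
\Lambda/\eps&\text{for $\eps$-DP},\\
\Lambda/\eps^2&\text{for $\eps$-LDP},\\
\min\{\Lambda,\ \sqrt{m\ell}+\ell\}/\eps&\text{for $(\eps,\delta)$-DP},
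\end{cases}
\]
with $\Lambda=\infty$ when $\beta=0$.

\paragraph{Algorithms.} Our main result is that $O_\xi(n^*)$ voters suffice for a PTAS.

\begin{theorem}\label{thm:main}
There is $C_\xi=(2/\xi)^{O(1)}$ such that, in each of the three models, there is an efficient $(1+\xi,\beta)$-approximation algorithm for Kemeny rank aggregation whenever $n\ge C_\xi n^*$. The LDP algorithm is non-interactive.
\end{theorem}

\begin{corollary}\label{cor:main}
There is $c_\xi>0$ such that, for all $n$, there is an efficient $(1+\xi,\beta)$-approximation algorithm with
\begin{itemize}
\item $\beta=100m^2e^{-c_\xi\eps n/m}=O_\xi\big(\frac{m^3}{\eps n}\big)$ for $\eps$-DP,
\item $\beta=O_\xi\big(\frac{m^{2.5}\sqrt\ell}{\eps n}\big)$ for $(\eps,\delta)$-DP, and $\beta=0$ if $\eps n\ge C_\xi(\sqrt{m\ell}+\ell)$,
\item $\beta=100m^2e^{-c_\xi\eps^2n/m}=O_\xi\big(\frac{m^{2.5}}{\eps\sqrt n}\big)$ for non-interactive $\eps$-LDP.
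\end{itemize}
\end{corollary}

Thus the exponents $27/7$ and $65/22$ of \cite{HMSV} become $3$ and $2.5$, with no factor of $\log m$. This closes the gap left open in \cite{AGKM,HMSV}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcll}
\hline
&$\alpha$&$\beta$&\\
\hline
$(\eps,\delta)$-DP&$1+\xi$&$\tO_{\xi,\delta}(m^{65/22}/\eps n)$&\cite{HMSV}\\
&$2$&$\tO_\delta(m^{2.5}/\eps n)$&\cite{HMSV}\\
&$1+\xi$&$O_\xi(m^{2.5}\sqrt\ell/\eps n)$; $0$ if $\eps n\ge C_\xi(\sqrt{m\ell}+\ell)$&\textbf{This work}\\
\hline
$\eps$-DP&$1$&$\tO(m^3/\eps n)$, exponential time&\cite{HEM}\\
&$1+\xi$&$\tO_\xi(m^{27/7}/\eps n)$&\cite{HMSV}\\
&$2$&$\tO(m^3/\eps n)$&\cite{HMSV}\\
&$1+\xi$&$O(m^2e^{-c_\xi\eps n/m})$&\textbf{This work}\\
\hline
$\eps$-LDP&$1+\xi$&$O_\xi(m^3/\eps\sqrt n)$&\cite{AGKM}\\
&$2$&$\tO(m^{2.5}/\eps\sqrt n)$&\cite{HMSV}\\
&$1+\xi$&$O(m^2e^{-c_\xi\eps^2n/m})$&\textbf{This work}\\
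\hline
\end{tabular}
\caption{Private $(\alpha,\beta)$-approximation algorithms for Kemeny rank aggregation.}\label{tab}
\end{table}

\paragraph{Lower Bounds.} Theorem~\ref{thm:main} is tight, even if we allow any constant ratio and unlimited time.

\begin{theorem}\label{thm:lb}
Let $\alpha\ge1$. In each of the three models, every $(\alpha,\beta)$-approximation algorithm requires $n=\Omega_\alpha(n^*)$. For $\eps$-LDP, this holds even for fully interactive protocols. For $(\eps,\delta)$-DP, we assume $\delta\le\eps^2/(8m)$.
\end{theorem}

The lower bounds of \cite{AGKM} are often quoted as $\beta=\Omega(m^3/\eps n)$ and $\beta=\Omega(m^{2.5}/\eps n)$. They are proved at $n\approx m/\eps$ and $n\approx\sqrt m/\eps$, respectively, where they agree with our results. Corollary~\ref{cor:main} shows that, for $\alpha>1$, they do not extend to larger $n$. Appendix~\ref{app:rel} discusses related work and the origin of the techniques that we use.

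\subsection{Technical Overview}

\paragraph{Squared Error Suffices.} Let $w$ be the vector of pairwise preference frequencies. The earlier PTASes mostly rely on estimating $w$ in $\ell_1$. We show that an estimate $\hat w$ yields a $(1+\xi)$-approximation with additive error $O(\|\hat w-w\|_2^2/\xi)$. In particular, we can afford a squared error equal to a small constant times $\opt$.

\paragraph{One Scale per Candidate.} Suppose that candidate $u$ is typically placed $d_u$ positions away from its optimal position. Then $\sum_ud_u\le2\opt$. It is therefore enough to find a window of length $O(d_u)$ that contains $u$ in most votes, and to describe the position of $u$ within this window to constant relative precision. Candidates with disjoint windows are ordered by their windows. The remaining comparisons form matrices of small nuclear norm, which can be denoised by projection.

\paragraph{Pure-DP and LDP: A Multiscale Sketch.} The scales $d_u$ are unknown, so each voter contributes statistics at $L+1$ dyadic scales, where $L\approx\log(m^2/\beta)$. The resulting vector has squared norm $O(m(L+1))$. Our decoder tolerates \emph{constant} noise in each coordinate, which gives the optimal number of voters. With so much noise, some coarse statistics will be misleading. We therefore choose each window by optimizing over whole chains of windows. An error $h$ levels above the correct scale then has probability exponentially small in $h$.

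\paragraph{Approx-DP: Removing the Additive Error.} If two rankings are at distance $O(\opt)$, then their sketches, truncated at scale about $\opt/m$, are at distance $O(\sqrt m)$. This holds however many scales there are. We privately estimate the radius of the data, down-weight the outliers, and add Gaussian noise calibrated to this smaller sensitivity.

\section{Preliminaries}

\subsection{Rank Aggregation}

Let $\Sm$ be the set of permutations of $[m]$, where $\pi(u)$ is the position of candidate $u$. Define $\phi(\pi)\in\{0,1\}^{\binom m2}$ by $\phi_{uv}(\pi)=\one[\pi(u)<\pi(v)]$ for $u<v$. All vector norms are Euclidean unless marked otherwise. The Kendall tau and footrule distances are
\[
K(\pi,\psi)=\|\phi(\pi)-\phi(\psi)\|^2,\qquad F(\pi,\psi)=\sum_u|\pi(u)-\psi(u)|.
\]
Both are metrics, and $K\le F\le2K$ \cite{DG}.

For a distribution $P$ on $\Sm$, let $K(\psi,P)=\E_{\pi\sim P}K(\psi,\pi)$, $\opt(P)=\min_\psi K(\psi,P)$ and $w^P=\E_{\pi\sim P}\phi(\pi)$. We use the convention $w_{vu}=1-w_{uv}$. We identify a dataset $\Pi=(\pi_1,\dots,\pi_n)$ with its empirical distribution, and write $\opt=\opt(\Pi)$.

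An algorithm is \emph{efficient} if it runs in time polynomial in $n$ and $m$ for each fixed $\xi$. We assume exact real arithmetic and sampling.

\subsection{Differential Privacy}

A non-interactive algorithm is \emph{$\eps$-LDP} if each voter sends one message, whose distribution changes by a factor of at most $e^\eps$ when that voter's ranking changes. We use basic composition and post-processing freely. Appendix~\ref{app:tools} states the standard mechanisms that we need.

\begin{definition}
A random vector $\hat\mu$ is a \emph{$\sigma$-estimate} of $\mu$ if $\E e^{\langle\theta,\hat\mu-\mu\rangle}\le e^{\sigma^2\|\theta\|^2/2}$ for all $\theta$.
\end{definition}

In this case $\langle\theta,\hat\mu-\mu\rangle$ has second moment at most $\sigma^2\|\theta\|^2$, and it is at least $t>0$ with probability at most $\exp(-t^2/(2\sigma^2\|\theta\|^2))$. The coordinates of $\hat\mu$ need not be independent.

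\section{Pairwise Preferences from a Noisy Sketch}\label{sec:sketch}

Fix a power of two $\eta\le2^{-7}$, let $q=\eta^{-2}$, and fix an integer $L\ge0$. For $0\le j\le L$, put $s_j=m2^{-j}$. This number need not be an integer and may be less than $1$.

The \emph{cells} of level $j$ are the intervals $((a-1)s_j/q,\,as_j/q]$ for $a\in\mathbb Z$. The point $x$ lies in the cell with index $c_j(x)=\lceil qx/s_j\rceil$. The \emph{windows} of level $j$ are the intervals $(as_j/2,\,as_j/2+s_j]$ with $a\in\mathbb Z$ that are contained in $(0,m]$. For a window $W$, let $|W|$ be its length, and let $W^+$ be the concentric half-open interval of length $5|W|$. Then $W$ is a union of $q$ cells of its level, and $W^+$ is a union of $5q$ such cells.

\paragraph{The Sketch.} The vector $\Phi_L(\pi)$ has the following coordinates, for all levels $j\le L$, indices $a\in[q2^j]$, windows $W$ of level $j$, and candidates $u,v$:
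\begin{align*}
A_{j,a,u}(\pi)&=\one[c_j(\pi(u))=a],\\
B_{W,u,v}(\pi)&=|W|^{-1/2}\cdot\one\big[\pi(u),\pi(v)\in W^+\text{ and }c_j(\pi(u))<c_j(\pi(v))\big].
\end{align*}

\begin{lemma}\label{lem:norm}
For all $\pi,\pi'\in\Sm$,
\[
\|\Phi_L(\pi)\|^2\le51m(L+1)\quad\text{and}\quad\|\Phi_L(\pi)-\Phi_L(\pi')\|^2=O\big(qm+K(\pi,\pi')/s_L\big).
\]
\end{lemma}

\paragraph{The Decoder.} A \emph{chain} is a sequence of windows $W_0,\dots,W_t$ with $0\le t\le L$, where $W_j$ has level $j$ and consecutive windows intersect. In particular, $W_0=(0,m]$.

\begin{algo}[Decoding the sketch]\label{alg:dec}
The input consists of two independent estimates of $\mu=\E_{\pi\sim P}\Phi_L(\pi)$. Step 1 uses the first estimate, and Steps 2 and 3 use the second.
\begin{enumerate}
\item For each candidate $u$ and window $W$, let $\hat P_u(W)$ be the sum of the estimated $A$-coordinates of $u$ over the $q$ cells of $W$. By dynamic programming, find a chain that maximizes
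\[
\sum_{j=1}^t\big(\hat P_u(W_j)-1+\eta\big).
\]
Set $J_u=W_t$ and $k_u=|J_u|$.
\item For each window $W$, let $V_W=\{v:J_v\cap W\ne\emptyset,\ |W|/q\le k_v\le|W|\}$. Let $Y_W$ be $\sqrt{|W|}$ times the matrix of estimated coordinates $(B_{W,u,v})_{u,v\in V_W}$. Let $\hat M_W$ be the Euclidean projection of $Y_W$ onto the nuclear-norm ball of radius $R_W=5q\sqrt{5|W|\,|V_W|}$.
\item Write each unordered pair as $(u,v)$ with $k_u\ge k_v$, breaking ties by index. Let $j$ be the level of $J_u$. There are three types of pairs.
\begin{itemize}
\item[I.] If $J_u\cap J_v=\emptyset$, set $\hat w_{uv}=\one[J_u\text{ is to the left of }J_v]$.
\item[II.] If the windows meet and $k_v<k_u/q$, fix a point $x_{uv}\in J_u\cap J_v$. Set $\hat w_{uv}$ to the sum of the estimated coordinates $A_{j,a,u}$ over the cells $a<c_j(x_{uv})$ that lie in $J_u^+$.
\item[III.] If the windows meet and $k_v\ge k_u/q$, set $\hat w_{uv}=\hat M_{J_u}(u,v)$.
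\end{itemize}
\end{enumerate}
\end{algo}

The projection takes one singular value decomposition, so the running time is polynomial in $m$, $q$ and $2^L$.

\begin{theorem}\label{thm:dec}
Let $P$ be any distribution on $\Sm$ and let $\sigma\le q^{-3}$. Given two independent $\sigma$-estimates of $\mu$, Algorithm~\ref{alg:dec} returns $\hat w$ with
\[
\E\|\hat w-w^P\|^2=O\big(\eta\,(\opt(P)+m^22^{-L})\big),
\]
where the implied constant is absolute.
\end{theorem}

Both results are proved in Appendix~\ref{app:sketch}.

\section{From Squared Error to Rank Aggregation}\label{sec:red}

An instance of weighted feedback arc set consists of weights $y_{uv}$ for $u\ne v$. The cost of a ranking $\psi$ is $\sum_{\psi(u)<\psi(v)}y_{vu}$. The instance is \emph{bounded} if all weights are nonnegative and $y_{uv}+y_{vu}\in[1/2,1]$ for all pairs.

\begin{theorem}[\cite{KS}]\label{thm:ks}
For each fixed $\zeta>0$, there is a polynomial-time $(1+\zeta)$-approximation algorithm for bounded instances.
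\end{theorem}

\begin{algo}[Rounding an estimate $\hat w$]\label{alg:round}
Clip the entries of $\hat w$ to $[0,1]$. For each pair with $\min\{\hat w_{uv},\hat w_{vu}\}<1/4$, subtract this minimum from both weights. Run Theorem~\ref{thm:ks} on the resulting bounded instance with $\zeta=\xi/28$.
\end{algo}

The subtraction step comes from \cite{HMSV}. The following guarantee is proved in Appendix~\ref{app:red}.

\begin{lemma}\label{lem:red}
For every $\Pi$ and $\hat w$, the output $\psi$ of Algorithm~\ref{alg:round} satisfies
\[
\E K(\psi,\Pi)\le\Big(1+\frac\xi2\Big)\opt+\frac{56}{\xi}\,\|\hat w-w^\Pi\|^2.
\]
\end{lemma}

\section{PTAS for Kemeny Rank Aggregation}\label{sec:ptas}

From now on, $\eta=\Theta(\xi^2)$, with a sufficiently small implied constant. We describe the algorithms here and analyze them in Appendix~\ref{app:ptas}.

\subsection{Additional Preliminaries}

Let $N=\eps n$ for $\eps$-DP and $N=\eps^2n$ for $\eps$-LDP. We handle these two models together through the following lemma, proved in Appendix~\ref{app:tools}.

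\begin{lemma}\label{lem:mean}
Let $f:\Sm\to\R^D$ satisfy $\|f(\pi)\|\le R$ for all $\pi$, and let $N\ge2$. Under $\eps$-DP, and under non-interactive $\eps$-LDP, one can compute an $O(R/\sqrt N)$-estimate of $\frac1n\sum_if(\pi_i)$. The running time is polynomial in $n$, $D$ and the time to evaluate $f$.
\end{lemma}

Call a ranking a \emph{majority ranking} if more than half of the voters hold it. Such a ranking is optimal, since it agrees with the majority on every pair. If $\opt<1/10$, then more than $90\%$ of the voters hold the optimal ranking, since every other voter is at distance at least $1$ from it. We treat this case separately.

\begin{lemma}\label{lem:maj}
Under $\eps$-DP, and under non-interactive $\eps$-LDP, there is an efficient algorithm such that the following holds with probability at least $1-e^{O(m\ln m)-\Omega(N)}$. The output is a majority ranking or $\bot$, and it is not $\bot$ if $\opt<1/10$.
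\end{lemma}

\subsection{Pure-DP and LDP: One Round of Measurements}

\begin{algo}[PTAS for pure-DP and LDP, $\beta>0$]\label{alg:pure}
Let $\beta'=\beta$ if $\beta\ge1$, and $\beta'=1/10$ otherwise. Set $L=\lceil\log_2(m^2/\beta')\rceil$.
\begin{enumerate}
\item Apply Lemma~\ref{lem:mean} to $\Phi_L$ twice, independently, with budget $\eps/3$ each time.
\item If $\beta<1$, apply Lemma~\ref{lem:maj} with budget $\eps/3$. If it finds a ranking, return that ranking.
\item Otherwise, run Algorithm~\ref{alg:dec} on the two estimates, and then run Algorithm~\ref{alg:round}.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:pure}
If $N\ge C_\xi\Lambda$, then Algorithm~\ref{alg:pure} is an efficient $(1+\xi,\beta)$-approximation algorithm. It is $\eps$-DP or non-interactive $\eps$-LDP, according to the subroutines used.
\end{theorem}

\subsection{Approx-DP: No Additive Error}

Let $\nu_i(r)$ be the fraction of indices $i'\in[n]$ with $K(\pi_i,\pi_{i'})>r$, and let $G(r)=\frac1n\sum_i\nu_i(r)$. Each step below has budget $(\eps/4,\delta/4)$.

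\begin{algo}[PTAS for approx-DP]\label{alg:apx}\leavevmode
\begin{enumerate}
\item Add truncated Laplace noise to the number of voters who hold the most frequent ranking. If the result is at least $0.8n$, return that ranking.
\item Use the Laplace mechanism to estimate $G(r)$ for all $r\in\{2^0,2^1,\dots,2^{\lceil2\log_2m\rceil}\}$. Let $r$ be the least radius whose estimate is at most $2\eta$, or the largest radius if there is none. Let $L\ge0$ be the least integer with $m^22^{-L}\le\eta r$.
\item Set $\omega_i=\max\{0,1-3\nu_i(r)\}$ and $S=\sum_i\omega_i$. Add truncated Laplace noise to $S$. If the result is below $0.75n$, return a fixed ranking.
\item Let $P$ give weight $\omega_i/S$ to voter $i$. Release two copies of $\E_{\pi\sim P}\Phi_L(\pi)$, with independent Gaussian noise of standard deviation $q^{-3}$ in each coordinate. Run Algorithms~\ref{alg:dec} and~\ref{alg:round}.
\end{enumerate}
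\end{algo}

\begin{theorem}\label{thm:apx}
If $\eps n\ge C_\xi(\sqrt{m\ell}+\ell)$, then Algorithm~\ref{alg:apx} is an efficient $(\eps,\delta)$-DP $(1+\xi,0)$-approximation algorithm.
\end{theorem}

\section{Conclusion and Discussion}

We have determined the number of voters needed for a private $(1+\xi,\beta)$-approximate Kemeny ranking, up to a factor depending only on $\xi$. Polynomial running time costs at most such a factor, and so does non-interactivity in the local model. Since $K\le F\le2K$, Theorem~\ref{thm:lb} also applies to footrule aggregation.

Two questions remain. Our constant $C_\xi$ is a large polynomial in $1/\xi$, and we do not know the optimal dependence on $\xi$. Also, our approx-DP lower bound assumes $\delta\le\eps^2/(8m)$, and we have not determined the answer for larger $\delta$.

\appendix

\section{Comparison with Related Works}\label{app:rel}

The closest works are \cite{AGKM} and \cite{HMSV}. The plan of privatizing $w^\Pi$ and then running the PTAS of \cite{KS} is from \cite{AGKM}. Hillebrand et al.\ \cite{HMSV} use dyadic statistics of positions for the footrule objective. For their PTAS, they group positions into buckets of one common size and reduce to two-way marginals. We combine these two ideas and choose a separate scale for each candidate. Their later paper \cite{HMSV2} concerns the different problem of publishing a single winner.

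Denoising by projection is due to \cite{NTZ,DNT}, and \cite{BBNS} uses it in the local model. Our search over chains resembles sequential decoding of tree codes. Lemma~\ref{lem:mean} combines a Gaussian version of the randomizer of \cite{DJW} with amplification by sampling \cite{KLNRS}. Lemma~\ref{lem:maj} follows the use of error-correcting codes for heavy hitters in \cite{BS}. Algorithm~\ref{alg:apx} uses propose-test-release \cite{DL} and the outlier weighting idea of FriendlyCore \cite{FC}. Adapting to a privately estimated radius also appears in work on the geometric median \cite{HSU}.

Our lower bounds use packing \cite{HT} and fingerprinting \cite{BUV}. Reducing from one-way marginals to rankings is the approach of \cite{AGKM}. The factor $\sqrt\ell$ comes from group privacy, as in \cite{SU}, and our prior is a variant of the one in \cite{PTU}. For interactive protocols, we use the product structure of transcripts, as in \cite{DuR}.

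\section{Additional Preliminaries and Tools}\label{app:tools}

\subsection{Differential Privacy: Basics}

We use the following standard facts. All but the third can be found in \cite{DR}.
\begin{itemize}
\item Adding Laplace noise of scale $\Delta/\eps$ to each coordinate of a function of $\ell_1$-sensitivity $\Delta$ is $\eps$-DP.
\item For $\eps<1$, adding Gaussian noise of standard deviation at least $\Delta\sqrt{2\ln(1.25/\delta)}/\eps$ to each coordinate of a function of $\ell_2$-sensitivity $\Delta$ is $(\eps,\delta)$-DP.
\item The truncated Laplace mechanism \cite{GDGK} releases a real function of sensitivity $\Delta$ under $(\eps,\delta)$-DP. Its error is $O(\Delta\ell/\eps)$ with probability $1$.
\item An $(\eps,\delta)$-DP algorithm satisfies the DP inequality with parameters $(k\eps,\delta e^{k\eps}/\eps)$ for datasets that differ in $k$ voters.
\item Two distributions whose densities are within a factor $e^\eps$ of each other have KL divergence at most $\eps(e^\eps-1)\le2\eps^2$.
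\end{itemize}
The first three facts, and basic composition, hold for each pair of neighbors separately. For a given pair, we only need the sensitivity bound for that pair.

\subsection{Proof of Lemma~\ref{lem:mean}}

By scaling, assume $R=1$. A voter with vector $x$ draws $g\sim\mathcal N(0,I_D)$ and a sign $b\in\{\pm1\}$ with
\[
\E[b\mid g]=\tanh(\eps/2)\,\|x\|\,\sgn\langle g,x\rangle.
\]
The voter sends $y=\lambda bg$, where $\lambda=1/(\tanh(\eps/2)\,\E|g_1|)=O(1/\eps)$. Given $g$, the probability of either sign lies between $(1-\tanh(\eps/2))/2$ and $(1+\tanh(\eps/2))/2$. The ratio of these bounds is $e^\eps$, so the message is $\eps$-LDP.

By rotational symmetry, $\E y=x$. Also $|\langle\theta,y\rangle|=\lambda|\langle\theta,g\rangle|$. If $y'$ is an independent copy of $y$, then Jensen's inequality, symmetry and the convexity of $\cosh$ give
\begin{equation}\label{eq:sub}
\E e^{\langle\theta,y-\E y\rangle}\le\E\cosh\langle\theta,y-y'\rangle\le\E\cosh\langle2\theta,y\rangle=e^{2\lambda^2\|\theta\|^2}.
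\end{equation}
So the average of the $n$ messages is a $(2\lambda/\sqrt n)$-estimate. This proves the LDP case.

For pure-DP, sample $k=\lfloor\eps n/2\rfloor$ voters uniformly with replacement. Apply the randomizer with privacy parameter $1$ to each of them, and average the messages. The messages are i.i.d., have the desired mean, and satisfy \eqref{eq:sub} with $\lambda=O(1)$. So their average is an $O(1/\sqrt k)$-estimate.

Each message is drawn from the uniform mixture of the $n$ voters' message distributions. Any two possible message densities are within a factor $e$ of each other. Hence changing one voter increases the mixture density by a factor of at most $1+(e-1)/n$. Since $(1+(e-1)/n)^k\le e^\eps$, the algorithm is $\eps$-DP. \qed

\section{Lower Bounds}

We prove Theorem~\ref{thm:lb}. Fix an $(\alpha,\beta)$-approximation algorithm with $\beta\le m^2/100$.

\subsection{Unanimous Datasets}

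Let $Q_\pi$ be the output distribution when every voter holds $\pi$, and let $E_\pi=\{\psi:K(\psi,\pi)\le2\beta\}$. Such a dataset has $\opt=0$, so Markov's inequality gives $Q_\pi(E_\pi)\ge1/2$.

\begin{lemma}\label{lem:pack}
If $Q_{\pi'}(E_\pi)\ge e^{-T}/4$ for all $\pi,\pi'$, then $T=\Omega(\Lambda)$.
\end{lemma}

\begin{proof}
Let $\pi'$ be the reverse of $\pi$. Every $\psi\in E_\pi$ has $K(\psi,\pi')\ge\binom m2-2\beta\ge m^2/5$. Hence $\beta\ge m^2e^{-T}/20$. Since $m^2/\beta\ge100$, this gives $T\ge\frac13\ln(m^2/\beta)$, which suffices if $m<100$.

Now let $m\ge100$. A ranking is determined by its inversion table relative to $\psi$. This table consists of $m$ nonnegative integers whose sum is the distance to $\psi$. So each $\psi$ belongs to at most $\binom{\lfloor2\beta\rfloor+m}{m}\le(2\beta+m)^m/m!$ of the sets $E_\pi$. Fix $\pi'$ and sum the hypothesis over $\pi$. Using $m!\ge(m/e)^m$, we obtain
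\[
e^T\ge\frac14\Big(\frac{x}{e^2}\Big)^m,\qquad\text{where }x=\frac{m^2}{2\beta+m}.
\]
Here $x\ge33$ and $x\ge\frac13\sqrt{m^2/\max\{\beta,1\}}$. Therefore $T=\Omega(m\ln(m^2/\max\{\beta,1\}))$. Adding the two bounds on $T$ proves the lemma.
\end{proof}

\paragraph{Pure-DP.} By group privacy, Lemma~\ref{lem:pack} applies with $T=\eps n$.

\paragraph{LDP.} Consider any interactive protocol whose transcript is $\eps$-DP and whose output is computed from the transcript. Each voter's messages depend only on that voter's ranking, private coins and the earlier messages. So the density of a transcript $t$ has the form $h(t)\prod_ih_i(t,\pi_i)$.

Let $Q$ and $Q'$ be the transcript distributions for the unanimous datasets $\pi$ and $\pi'$. Let $Q^{(i)}$ be the distribution when voter $i$ holds $\pi'$ and all others hold $\pi$. The product form gives $\ln(Q/Q')=\sum_i\ln(Q/Q^{(i)})$, so
\[
\KL(Q\|Q')=\sum_i\KL(Q\|Q^{(i)})\le2\eps^2n.
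\]
By data processing, $\KL(Q\|Q')\ge\frac12\ln(1/Q_{\pi'}(E_\pi))-\ln2$. Thus Lemma~\ref{lem:pack} applies with $T=4\eps^2n$.

\paragraph{Approx-DP.} Since $\delta\le\eps^2/(8m)$, group privacy shows that
\begin{equation}\label{eq:group}
\text{groups of $k\le\ell/(2\eps)$ voters have privacy parameters }\big(k\eps,\ 1/\sqrt{8m}\big).
\end{equation}
Note that $1/\sqrt{8m}\le1/4$. So either $\eps n>\ell/2$, or Lemma~\ref{lem:pack} applies with $T=\eps n$. In both cases,
\begin{equation}\label{eq:min}
\eps n=\Omega(\min\{\ell,\Lambda\}).
\end{equation}
This proves the theorem when $m=O_\alpha(\ell)$.

\subsection{Fingerprinting}

It remains to show that $\eps n=\Omega_\alpha(\sqrt{m\ell})$ when $m/\ell$ exceeds a sufficiently large constant depending on $\alpha$.

Let $d=\lfloor m/2\rfloor$, and call the candidates outside $[d]$ \emph{anchors}. For $x\in\{\pm1\}^d$, let $\pi_x$ list the candidates $j$ with $x_j=-1$, then the anchors, and then the candidates $j$ with $x_j=1$. Each of the three parts is in index order. Let $f_j(\psi)\in[-1,1]$ be the average of $\sgn(\psi(j)-\psi(v))$ over the anchors $v$. Then
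\begin{equation}\label{eq:cube}
K(\pi_x,\pi_y)\le m\,|\{j:x_j\ne y_j\}|,\qquad K(\psi,\pi_x)\ge\frac m4\sum_j(1-x_jf_j(\psi)).
\end{equation}

\paragraph{The Hard Distribution.} Let $k=\lfloor\ell/(2\eps)\rfloor$, which is at least $1$. Split the voters into $n'=\lceil n/k\rceil$ groups of size at most $k$. Put $\tau=8(\alpha+1)$. Draw $t_1,\dots,t_d$ independently from the density $e^{-|t|/\tau}/(2\tau)$, and set $p_j=\tanh t_j$ and $s_j=\sgn(t_j)$. Given $t$, draw independent vectors $x^1,\dots,x^{n'}\in\{\pm1\}^d$ with independent coordinates and mean $p$. All voters of group $i$ hold $\pi_{x^i}$. Let $\psi$ be the output on this dataset $\Pi$, and write $f_j=f_j(\psi)$.

\paragraph{Accuracy.} We have $\Pr[x^i_j\ne s_j]\le\E e^{-2|t_j|}\le1/(2\tau)$. So $\E K(\pi_s,\Pi)\le md/(2\tau)$ by \eqref{eq:cube}. The approximation guarantee and the triangle inequality give $\E K(\psi,\pi_s)\le(\alpha+1)md/(2\tau)+\beta$. By \eqref{eq:cube} and $m\le3d$,
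\[
\sum_j\E[1-s_jf_j]\le\frac d4+\frac{4\beta}m\le\frac d2.
\]
Since $\Pr[x^i_j=b\mid t]=e^{bt_j}/(2\cosh t_j)$, we have
\[
\frac{\partial}{\partial t_j}\E[f_j\mid t]=\E\Big[f_j\sum_i(x^i_j-p_j)\,\Big|\,t\Big].
\]
Integration by parts shows that the left side has expectation $\E[s_jf_j]/\tau$. Let $Z_i=\sum_jf_j\cdot(x^i_j-p_j)$. Summing over $j$ gives $\sum_i\E Z_i\ge d/(2\tau)$.

\paragraph{Privacy.} Define $Z_i'$ like $Z_i$, but run the algorithm with the votes of group $i$ replaced by a fixed ranking. Given $t$, this output is independent of $x^i$. So Hoeffding's inequality gives $\Pr[Z'_i>z]\le e^{-z^2/(2d)}$ for $z>0$. By \eqref{eq:group} and $Z_i\le2d$,
\[
\E Z_i\le\int_0^{2d}\Big(\min\{1,e^{\ell/2-z^2/(2d)}\}+\frac1{\sqrt{8m}}\Big)dz=O(\sqrt{d\ell}).
\]
Hence $n'=\Omega_\alpha(\sqrt{m/\ell})$. When $m/\ell$ is large enough, this forces $n'\ge2$, and so $n\ge k(n'-1)=\Omega_\alpha(\sqrt{m\ell}/\eps)$. Together with \eqref{eq:min}, this proves Theorem~\ref{thm:lb}. \qed

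\section{Missing Proofs from Section~\ref{sec:sketch}}\label{app:sketch}

Positions in a ranking are distinct integers. This gives two facts for every ranking $\pi$ and candidate $u$.
\begin{itemize}
\item[(P1)] For every real $t\ge0$, at most $2t$ candidates $v\ne u$ have $|\pi(u)-\pi(v)|\le t$.
\item[(P2)] If $\pi(u)\in W^+$, then fewer than $5|W|$ other candidates have their positions in $W^+$.
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:norm}}

Fix a level $j$. Its $A$-coordinates contribute $m$ to the squared norm. Each point lies in $W^+$ for at most $10$ windows $W$ of this level. By (P2), each candidate is therefore involved in at most $50s_j$ nonzero $B$-coordinates, and each of these has square $1/s_j$. This proves the first bound.

Let $D_j$ be the number of candidates whose level-$j$ cells differ in $\pi$ and $\pi'$. A coordinate of level $j$ can differ only if it involves such a candidate and is nonzero under one of the two rankings. So level $j$ contributes at most $2D_j+100D_j$ to the squared distance.

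Put $t=\sqrt{s_js_L}$. At most $F(\pi,\pi')/t$ candidates move by more than $t$. If any other candidate changes its cell, then $t\ge1$, and its position in $\pi$ is within $t$ of one of the fewer than $qm/s_j$ interior cell boundaries. There are at most $3tqm/s_j$ such candidates. Thus
\[
D_j\le\big(F(\pi,\pi')/s_L+3qm\big)\sqrt{s_L/s_j}.
\]
Sum this geometric series over $j$ and use $F\le2K$. \qed

\subsection{Finding the Windows}

\begin{lemma}\label{lem:win}
Fix a candidate $u$ and a position $z\in[m]$. Let $X=\pi(u)$ for $\pi\sim P$, let $d=\E_P|X-z|$, and let $s=16d/\eta+s_L$. Under the hypotheses of Theorem~\ref{thm:dec}, there is a number $g\ge0$, determined by the first estimate, such that:
\begin{enumerate}
\item[(a)] for every value of the estimate, $\Pr_P[\dist(X,J_u)>g]\le2\eta$ and $\E_P\,\dist(X,J_u)\le3d+g$;
\item[(b)] in expectation over the estimate, $\E k_u\le2s$ and $\E g\le100s/q$.
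\end{enumerate}
\end{lemma}

\begin{proof}
Call a window $W$ \emph{heavy} if $\Pr_P[X\in W]\ge1-2\eta$. Any two heavy windows intersect, so each level has at most two of them. Let $W_0,\dots,W_t$ be the chosen chain, and let $b$ be the last index for which $W_b$ is heavy. This index exists because $W_0$ is heavy. Set
\[
g=2s_b\cdot\one[b<t].
\]

\emph{Part (a).} If $b<t$, every point of $W_b$ is within $s_b+\dots+s_{t-1}\le g$ of $J_u=W_t$. If $b=t$, then $W_b=J_u$. This proves the first claim. Since $W_b$ has probability at least $1/2$, we have $\dist(z,W_b)\le2d$. Thus $\dist(X,J_u)\le|X-z|+2d+g$, which proves the second claim.

\emph{Part (b).} Let $\lambda=2d/\eta$ and $Z=[z-\lambda,z+\lambda]\cap[1,m]$. By Markov's inequality, $\Pr_P[X\in Z]\ge1-\eta/2$. In particular, every heavy window meets $Z$. Let $j^*\le L$ be the largest level with $s_{j^*}\ge4\lambda$, or $0$ if there is none. Then $s_{j^*}\le s$. For $1\le j\le j^*$, the length of $Z$ is at most $s_j/2$, so we can fix a window $G_j\supseteq Z$ of level $j$.

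Fix $b_0,a\ge0$, and put $h=\max\{j^*-b_0,0\}$. Suppose that $b=b_0$ and $t=b_0+a$. Then $W_0,\dots,W_{b_0},G_{b_0+1},\dots,G_{b_0+h}$ is also a chain. By optimality,
\[
\sum_{j=b_0+1}^{b_0+a}\big(\hat P_u(W_j)-1+\eta\big)\ \ge\ \sum_{j=b_0+1}^{b_0+h}\big(\hat P_u(G_j)-1+\eta\big).
\]
Without noise, the left side would be at most $-\eta a$ and the right side at least $\eta h/2$. So $\langle\theta,\hat\mu-\mu\rangle\ge\eta(a+h)/2$, where $\theta$ is the difference of the indicator vectors of the cells on the two sides. We have $\|\theta\|^2\le q(a+h)$. For any fixed sequence $W_{b_0},\dots,W_{b_0+a}$, this event therefore has probability at most $\kappa^{a+h}$, where
\[
\kappa=\exp\Big(-\frac{\eta^2}{8q\sigma^2}\Big)\le\exp(-q^4/8)\le\frac1q.
\]
There are at most two choices for the heavy window $W_{b_0}$, and each window meets at most five windows of the next level. A union bound gives
\[
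\Pr[b=b_0,\ t=b_0+a]\le2\cdot5^a\kappa^{a+h}.
\]
For $b_0<j^*$, summing over $a\ge0$ gives $\Pr[b=b_0]\le4\kappa^{j^*-b_0}$. For $b_0\ge j^*$, summing over $a\ge1$ gives $\Pr[b=b_0<t]\le20\kappa$. Consequently,
\[
\E\big[s_b\one[b<j^*]\big]\le4s\sum_{h\ge1}(2\kappa)^h\le10\kappa s,
\qquad
\E\big[s_b\one[j^*\le b<t]\big]\le40\kappa s.
\]
Hence $\E g\le100\kappa s$, and $\E k_u\le\E s_b\le s+10\kappa s\le2s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dec}}

Let $\psi^*$ be optimal for $P$. Apply Lemma~\ref{lem:win} to each candidate $u$ with $z=\psi^*(u)$, and denote the resulting quantities by $d_u$ and $g_u$. Since $F\le2K$, we have $\sum_ud_u\le2\opt(P)$.

Condition on the first estimate. This fixes all $J_u$, $k_u$ and $g_u$. Put
\[
\Gamma=\sum_u(\eta d_u+g_u+k_u/q),\qquad e_u(\pi)=\dist(\pi(u),J_u),\qquad\rho_u(\pi)=e_u(\pi)+k_u/q.
\]
We will show that the conditional expected squared error is $O(\Gamma)$.

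Orient each pair $(u,v)$ as in Step 3 of Algorithm~\ref{alg:dec}, and let $j$ be the level of $J_u$. Define
\[
f_{uv}(\pi)=\begin{cases}
\one[J_u\text{ is to the left of }J_v]&\text{for type I},\\
\one[\pi(u)\in J_u^+,\ c_j(\pi(u))<c_j(x_{uv})]&\text{for type II},\\
\one[\pi(u),\pi(v)\in J_u^+,\ c_j(\pi(u))<c_j(\pi(v))]&\text{for type III}.
\end{cases}
\]
Let $\bar f_{uv}=\E_Pf_{uv}(\pi)$. We bound $\|\bar f-w^P\|^2$ and $\E\|\hat w-\bar f\|^2$ separately.

\paragraph{Bias.} We claim that
\begin{equation}\label{eq:mis}
f_{uv}(\pi)\ne\one[\pi(u)<\pi(v)]\quad\Longrightarrow\quad|\pi(u)-\pi(v)|\le4\max\{\rho_u,\rho_v\}.
\end{equation}
For type I, a mismatch implies $|\pi(u)-\pi(v)|\le e_u+e_v$. For the other types, the windows meet, so $|\pi(u)-\pi(v)|\le e_u+e_v+2k_u$. This proves the claim if $\max\{e_u,e_v\}\ge k_u$. Otherwise, both positions lie in $J_u^+$, and there are two cases.
\begin{itemize}
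\item For type III, a mismatch means that the two positions share a cell. They are then within $k_u/q$ of each other.
\item For type II, we have $|\pi(v)-x_{uv}|\le e_v+k_u/q$. A mismatch means that $\pi(u)$ shares a cell with $x_{uv}$, or lies between $x_{uv}$ and $\pi(v)$. Either way, $|\pi(u)-\pi(v)|\le e_v+2k_u/q$.
\end{itemize}
This proves \eqref{eq:mis}.

For any ordered pair of distinct candidates, consider the event $|\pi(u)-\pi(v)|\le4\rho_u(\pi)$. Let $p_{uv}$ be the probability under $P$ that it occurs and $e_u\le g_u$. Let $p'_{uv}$ be the probability that it occurs and $e_u>g_u$. By \eqref{eq:mis},
\[
|\bar f_{uv}-w^P_{uv}|\le p_{uv}+p'_{uv}+p_{vu}+p'_{vu}.
\]
Lemma~\ref{lem:win}(a) gives $p'_{uv}\le2\eta$. Together with (P1), it yields
\[
\sum_{v\ne u}p_{uv}^2\le\sum_{v\ne u}p_{uv}\le8(g_u+k_u/q),
\qquad
\sum_{v\ne u}(p'_{uv})^2\le2\eta\cdot8\,\E_P\rho_u\le16\eta(3d_u+g_u+k_u/q).
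\]
Summing over $u$ gives $\|\bar f-w^P\|^2=O(\Gamma)$.

\paragraph{Noise for Types I and II.} Type I pairs have $\hat w_{uv}=\bar f_{uv}$. For a type II pair, $\hat w_{uv}-\bar f_{uv}$ is a sum of at most $5q$ noise coordinates. Its second moment is therefore at most $5q\sigma^2$.

To count these pairs, note that if $J_u$ meets $J_v$, then every ranking $\pi$ satisfies $|\pi(u)-\pi(v)|\le2\max\{e_u+k_u,\,e_v+k_v\}$. By (P1), there are at most $4\sum_u(e_u(\pi)+k_u)$ such pairs. Averaging over $\pi\sim P$ bounds their number by $4\sum_u(3d_u+g_u+k_u)$. Since $q\sigma^2\le1/q\le\eta$, the type II pairs contribute $O(\Gamma)$.

\paragraph{Noise for Type III.} Fix a window $W$ with $V_W\ne\emptyset$, and let
\[
M_W=\sqrt{|W|}\,\big(\E_PB_{W,u,v}\big)_{u,v\in V_W}.
\]
A type III pair with $J_u=W$ has $u,v\in V_W$ and $\bar f_{uv}=M_W(u,v)$.

For a single ranking, the corresponding matrix equals $\sum_Ia_Ib_I^{\top}$, where $I$ ranges over the $5q$ cells of $W^+$. Here $a_I$ indicates the members of $V_W$ placed in $I$, and $b_I$ indicates those placed in later cells of $W^+$. We have $\|a_I\|^2\le|V_W|$. If $a_I\ne0$, then (P2) gives $\|b_I\|^2\le5|W|$. So this matrix has nuclear norm at most $R_W$, and by convexity so does $M_W$. Since $\hat M_W$ is a projection onto a convex set that contains $M_W$,
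\[
\|\hat M_W-M_W\|_F^2\le\langle Y_W-M_W,\hat M_W-M_W\rangle\le2R_W\|Y_W-M_W\|_{\mathrm{op}}.
\]
The matrix $Y_W$ is a $\sigma\sqrt{|W|}$-estimate of $M_W$. The operator norm of a matrix is at most twice the maximum of its bilinear form over a $1/4$-net of the unit sphere, and there is such a net of size at most $9^{|V_W|}$. Hence $\E\|Y_W-M_W\|_{\mathrm{op}}=O(\sigma\sqrt{|W|\,|V_W|})$, and
\[
\E\|\hat M_W-M_W\|_F^2=O(\sigma q\,|W|\,|V_W|).
\]
A candidate $v$ belongs to $V_W$ for at most four windows of each level, and only when $|W|\le qk_v$. So $\sum_W|W|\,|V_W|\le8q\sum_vk_v$. The type III pairs thus contribute $O(\sigma q^2\sum_vk_v)=O(\Gamma)$.

\paragraph{Conclusion.} Take the expectation over the first estimate. By Lemma~\ref{lem:win}(b) and $q=\eta^{-2}$,
\[
\E\Gamma=O\Big(\sum_u\Big(\eta d_u+\frac{d_u/\eta+s_L}{q}\Big)\Big)=O\big(\eta\,(\opt(P)+ms_L)\big).
\]
Since $ms_L=m^22^{-L}$, the theorem follows. \qed

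\section{Missing Proofs from Section~\ref{sec:red}}\label{app:red}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
Write $w=w^\Pi$, and let $\psi^*$ be optimal. Clipping does not increase $e=\|\hat w-w\|$, so assume that $\hat w$ has entries in $[0,1]$. For any such vector $x$, the cost of $\psi$ under the weights $x$ is
\begin{equation}\label{eq:lin}
\|x-\phi(\psi)\|_1=\|x\|_1+\langle\phi(\psi),\one-2x\rangle.
\end{equation}
Let $c(\psi)$ be the cost in the bounded instance. It differs from $\|\hat w-\phi(\psi)\|_1$ by a constant that does not depend on $\psi$.

Consider a pair, and let $a=|\hat w_{uv}-\phi_{uv}(\psi^*)|$. This pair contributes $0$ to $c(\psi^*)$ if $a<1/4$. Otherwise it contributes at most $a\le4a^2$. Since $\|w-\phi(\psi^*)\|^2\le\|w-\phi(\psi^*)\|_1=\opt$, we get
\[
c(\psi^*)\le4\|\hat w-\phi(\psi^*)\|^2\le8e^2+8\opt.
\]
Let $X=K(\psi,\Pi)-\opt$. The triangle inequality gives $K(\psi,\psi^*)\le X+2\opt$. By \eqref{eq:lin},
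\begin{align*}
X&=c(\psi)-c(\psi^*)+2\langle\phi(\psi)-\phi(\psi^*),\hat w-w\rangle\\
&\le c(\psi)-c(\psi^*)+\zeta K(\psi,\psi^*)+e^2/\zeta.
\end{align*}
Theorem~\ref{thm:ks} gives $\E c(\psi)-c(\psi^*)\le\zeta c(\psi^*)$. Therefore
\[
(1-\zeta)\,\E X\le10\zeta\opt+(8\zeta+1/\zeta)e^2.
\]
Hence $\E X\le14\zeta\opt+2e^2/\zeta$. Substituting $\zeta=\xi/28$ finishes the proof.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:ptas}}\label{app:ptas}

\subsection{Pure-DP and LDP}

\begin{proof}[Proof of Lemma~\ref{lem:maj}]
The claim is vacuous for $N<2$, so assume $N\ge2$. Choose a prime $p\in[10m,20m]$. Encode $\pi$ by the Reed--Solomon codeword $C(\pi)\in\mathbb F_p^p$ that lists the values of the polynomial $\sum_u\pi(u)X^{u-1}$. Distinct codewords agree in fewer than $p/10$ places.

For $y\in\mathbb F_p^p$, define the unit vector $e(y)=(p^{-1/2}\one[y_a=b])_{a,b\in\mathbb F_p}$. Then $\langle e(y),e(y')\rangle$ is the fraction of places in which $y$ and $y'$ agree. Use Lemma~\ref{lem:mean} to obtain an estimate $\hat\mu$ of $\mu=\frac1n\sum_ie(C(\pi_i))$. Find the word $\hat y$ that maximizes $\langle\hat\mu,e(y)\rangle$, one symbol at a time. Run the Berlekamp--Welch decoder on $\hat y$; it corrects up to $(p-m)/2\ge p/3$ errors. If it returns $C(\psi)$ for a ranking $\psi$ with $\langle\hat\mu,e(C(\psi))\rangle\ge0.75$, output $\psi$. Otherwise output $\bot$.

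Except with probability $2p^pe^{-\Omega(N)}$, we have $|\langle\hat\mu-\mu,e(y)\rangle|\le0.1$ for all words $y$. Assume this event. If $\psi$ is output and a fraction $f$ of the voters hold it, then $0.65\le f+(1-f)/10$. So $f>1/2$.

Now suppose that at least $90\%$ of the voters hold $\psi^*$. Then $\langle\hat\mu,e(\hat y)\rangle\ge\langle\hat\mu,e(C(\psi^*))\rangle\ge0.8$, and so $\langle\mu,e(\hat y)\rangle\ge0.7$. Hence $\hat y$ differs from $C(\psi^*)$ in at most a fraction $0.3/0.9=1/3$ of the places. The decoder finds $C(\psi^*)$, and the test accepts it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Privacy follows by composition. In the local model, each voter sends all of the messages at once. The algorithm is efficient because $2^L\le20m^2$.

We have $m(L+1)=O(\Lambda)$. By Lemmas~\ref{lem:norm} and~\ref{lem:mean}, Step 1 gives $\sigma$-estimates with $\sigma=O(\sqrt{\Lambda/N})$. This is at most $q^{-3}$ for a suitable $C_\xi=(2/\xi)^{O(1)}$. By Theorem~\ref{thm:dec}, Lemma~\ref{lem:red} and the choice of $\eta$, the ranking of Step 3 has expected cost at most
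\begin{equation}\label{eq:step3}
\Big(1+\frac\xi2\Big)\opt+\frac\xi4\,(\opt+\beta').
\end{equation}
This proves the theorem for $\beta\ge1$.

For $\beta<1$, we have $\Lambda=2m\ln m+\ln(m^2/\beta)$. So the guarantee of Lemma~\ref{lem:maj} fails with probability at most $\beta/m^2$, which adds at most $\beta$ to the expected cost. When the guarantee holds, either Step 2 returns an optimal ranking, or $\opt\ge1/10=\beta'$. In the latter case, \eqref{eq:step3} is at most $(1+\xi)\opt$. The bound \eqref{eq:step3} still applies because Steps 1 and 2 use independent randomness.
\end{proof}

\subsection{Approx-DP}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
For large enough $C_\xi$, we have $n\ge100$. Moreover, for functions of sensitivity at most $4$, the truncated Laplace noise never exceeds $n/10$ in absolute value. The algorithm is efficient because $2^L\le2m^2/\eta$.

\emph{Privacy.} Fix neighbors $\Pi$ and $\Pi'$. The count in Step 1 has sensitivity $1$. If the test can pass on either dataset, then some ranking is held by at least $0.7n$ voters in that dataset. This ranking is the most frequent one in both datasets, so releasing it has no further privacy cost.

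In Step 2, each of the $H=O(\ln m)$ values $G(r)$ has sensitivity at most $2/n$. So Laplace noise of scale $8H/(\eps n)$ suffices.

Now fix $r$. Each unchanged voter's weight differs by at most $3/n$ between the two datasets. So $S$ has sensitivity at most $4$, as required for Step 3. If Step 4 can be reached on either dataset, then $S\ge0.65n-4\ge n/2$ on both. The unnormalized measures that give mass $\omega_i$ to $\pi_i$ differ by at most $3+2$ in $\ell_1$. Hence the corresponding distributions $P$ and $P'$ have total variation distance at most $10/n$.

A ranking with positive weight in either dataset is within distance $r$ of more than $2n/3-1$ of the $n-1$ unchanged voters. Any two such sets of voters intersect. So the union of the supports of $P$ and $P'$ has $K$-diameter at most $2r$.

If $L\ge1$, then $s_L>\eta r/(2m)$. If $L=0$, then $s_L=m$. In both cases, any two rankings in the supports satisfy $K(\pi,\pi')/s_L\le4m/\eta$. By Lemma~\ref{lem:norm}, their sketches are at distance $O(\sqrt{qm})$. Therefore
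\[
\|\E_P\Phi_L-\E_{P'}\Phi_L\|=O(\sqrt{qm}/n).
\]
Gaussian noise of standard deviation $q^{-3}$ thus makes Step 4 $(\eps/4,\delta/4)$-DP, provided that $\eps n\ge Cq^{3.5}\sqrt{m\ell}$ for an absolute constant $C$. Composition completes the privacy proof.

\emph{Accuracy.} Any ranking returned in Step 1 is optimal. If $\opt<1/10$, then Step 1 returns with probability $1$. So assume that $\opt\ge1/10$ and that Step 2 is reached.

All estimates in Step 2 have error at most $\eta$, except with probability $He^{-\eta\eps n/(8H)}$. Since $\eps n=\Omega(C_\xi\sqrt m)$, this probability is at most $\xi/(40m^2)$ for a suitable $C_\xi=(2/\xi)^{O(1)}$. The exceptional event thus adds at most $\xi/40\le\xi\opt/4$ to the expected cost. Condition on its complement, and on the value of $r$.

The largest radius has $G=0$, so some radius passes the test and $G(r)\le3\eta$. The average distance between two voters is at most $2\opt$. By Markov's inequality, every radius that is at least $2\opt/\eta$ passes. Hence $r\le4\opt/\eta$, and so $m^22^{-L}\le4\opt$. Also
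\[
S\ge(1-3G(r))n\ge(1-9\eta)n\ge0.9n,
\]
so the test in Step 3 passes.

Write $P_i=\omega_i/S$. Then $0\le P_i\le2/n$ and $\sum_i|P_i-1/n|\le2(1-S/n)\le18\eta$. The first bound gives $\opt(P)\le2\opt$. Theorem~\ref{thm:dec} now gives $\E\|\hat w-w^P\|^2=O(\eta\opt)$.

Finally, let $\psi^*$ be optimal for $\Pi$. Since $w^P-w^\Pi=\sum_i(P_i-1/n)(\phi(\pi_i)-\phi(\psi^*))$, the Cauchy--Schwarz inequality gives
\[
\|w^P-w^\Pi\|^2\le\Big(\sum_i\Big|P_i-\frac1n\Big|\Big)\Big(\sum_i\Big|P_i-\frac1n\Big|\,K(\pi_i,\psi^*)\Big)\le18\eta\opt.
\]
So $\E\|\hat w-w^\Pi\|^2=O(\eta\opt)$. By Lemma~\ref{lem:red} and the choice of $\eta$, the conditional expected cost is at most $(1+3\xi/4)\opt$. Adding the exceptional event proves the theorem.
\end{proof}

\subsection{Putting Things Together: Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

Theorem~\ref{thm:pure} proves Theorem~\ref{thm:main} for pure-DP and LDP. For approx-DP, use Theorem~\ref{thm:pure} if $\Lambda\le\sqrt{m\ell}+\ell$, and Theorem~\ref{thm:apx} otherwise.

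For the corollary, note that $\Lambda\le2m\ln(m^2/\beta)$. Let $\beta_0=m^2e^{-N/(2C_\xi m)}$. If $\beta_0\le m^2/100$, then Theorem~\ref{thm:main} achieves additive error $\beta_0$. Otherwise, any fixed ranking has cost at most $100\beta_0$. The polynomial bounds for pure-DP and LDP follow from $e^{-x}\le\min\{1/x,1/\sqrt x\}$.

For approx-DP with $\ell\ge m$, the pure-DP bound already implies the stated polynomial bound. For $\ell<m$, let $n_0=2C_\xi\sqrt{m\ell}/\eps$. The additive error is $0$ when $n\ge n_0$, and it is at most $m^2\le m^2n_0/n$ otherwise. The claim that $\beta=0$ for $\eps n\ge C_\xi(\sqrt{m\ell}+\ell)$ is Theorem~\ref{thm:apx}. \qed

\end{document}
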